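# Edge gluing and the Nevo–Petersen conjecture for symmetric edge polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** D'Alì, Delucchi and Michałek computed the h\*-polynomial of the symmetric edge polytope of two graphs glued along an edge, when one of them is bipartite. They deduced some cases of the Nevo–Petersen conjecture. We give the gluing formula for arbitrary graphs and prove the Nevo–Petersen conjecture for every flag lattice triangulation of the boundary of a symmetric edge polytope.

## 1. Introduction

Graphs are finite and simple, and parallel edges are merged after contraction. For a connected graph $G$ on $n$ vertices, the symmetric edge polytope is
$$\mathcal P_G=\operatorname{conv}\{\pm(\varepsilon_u-\varepsilon_v):uv\in E(G)\}.$$
Its $h^*$-polynomial $h_G(t)$ is palindromic of degree $n-1$, so $h_G(t)=(1+t)^{n-1}\gamma_G(t/(1+t)^2)$ for a polynomial $\gamma_G$. Every lattice triangulation of $\partial\mathcal P_G$ is unimodular and has $h$-polynomial $h_G$.

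Gal [G] conjectured that the $\gamma$-vector of a flag sphere is nonnegative. Nevo and Petersen [NP, Conj. 6.3] conjectured that it is the $f$-vector of a balanced simplicial complex, that is, of an $r$-colourable complex of dimension $r-1$. Trailing zeros are ignored.

### Previous results

A *cone* is a graph with a vertex adjacent to all the others.

* If $G$ is obtained by gluing $G_1$ and $G_2$ along an edge and one of them is bipartite, then $(1+t)h_G=h_{G_1}h_{G_2}$ [DDM, Thm. 44]. This extends the case of two bipartite graphs [OT1]. It was generalised to regular matroids, still with a bipartite factor, in [DHO, Thm. 3.5].
* The Nevo–Petersen property is known for complete bipartite graphs [HJM] and for cones over graphs without even cycles [OT3]. It is preserved by edge gluing when one factor is bipartite [DDM].
* Cones have nonnegative $\gamma_G$ [OT1], and $\gamma_1,\gamma_2\ge0$ for all graphs [DJKV].
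* Ferroni [Fe] found series-parallel graphs for which $\gamma_G$ has a negative coefficient. So Gal's conjecture for these polytopes cannot follow from positivity for all graphs.

### New results

**Theorem A.** *Let $G$ be obtained by gluing arbitrary connected graphs $G_1,G_2$ along an edge $e$. Put $D_i=h_{G_i}-(1+t)h_{G_i/e}$. Then*
$$(1+t)\,h_G=h_{G_1}h_{G_2}-D_1D_2 .$$
*Moreover, $D_i=0$ if and only if $e$ lies on no odd cycle of $G_i$.*

In particular, this determines exactly when the product formula of [DDM] holds.

**Theorem B.** *Let $G$ be a connected graph and $\Delta$ a flag lattice triangulation of $\partial\mathcal P_G$, regular or not. Then the $\gamma$-vector of $\Delta$ is the $f$-vector of a balanced simplicial complex. In particular, the Gal and Charney–Davis conjectures hold for $\Delta$.*

Theorem B follows from a structural result. A chord of a path or an even cycle is *odd* if its ends are at odd distance along that path or cycle. An *obstruction* is one of the following graphs:

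* an *odd hole*, meaning a chordless odd cycle of length at least 5;
* the *prism*, with triangles $123$ and $1'2'3'$ and edges $11',22',33'$;
* the graph $F_k$ for $k\ge3$, obtained from a path $x_0x_1\dots x_{2k}$ by joining $x_0$ and $x_{2k}$ to each other and to $x_2,x_4,\dots,x_{2k-2}$.

Let $\mathcal F$ be the class of connected graphs satisfying:

**(F1)** Every even cycle of length at least 6 has an odd chord.

**(F2)** Every induced obstruction has a *complete vertex*, meaning an outside vertex adjacent to all its vertices.

**Theorem C.**

1. *If $\partial\mathcal P_G$ has a flag lattice triangulation, then $G\in\mathcal F$.*
2. *If $G\in\mathcal F$, then $h_G=h_K$ for a cone $K$ with the same number of vertices.*
3. *For every cone $K$, $\gamma_K$ is the $f$-polynomial of a balanced simplicial complex.*

Chordal bipartite graphs lie in $\mathcal F$, since every obstruction contains an odd cycle. So do strongly chordal graphs, which are the chordal graphs satisfying (F1) [Fa], since no obstruction is chordal. Parts 2 and 3 therefore apply to both classes. We also show that outerplanar graphs have nonnegative $\gamma_G$ (Corollary 4).

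### Notation

We write $x\sim y$ for adjacency and $N[x]$ for the closed neighbourhood. For an edge $uv$, put
$$S(uv)=N[u]\cap N[v],\quad C=S(uv)\setminus\{u,v\},\quad R_u=N[u]\setminus N[v],\quad R_v=N[v]\setminus N[u].$$
A path is *taut* if it has no odd chord. A *detour* of $uv$ is a taut path from $u$ to $v$ of even length at least 4.

## 2. Lattice points on lines parallel to an edge

Let $L_G=\{x\in\mathbb Z^V:\sum_w x_w=0\}$. An *arc* $a\to b$ is the vector $\varepsilon_b-\varepsilon_a$ with $a\sim b$. Let $\|x\|$ be the least number of arcs, with repetition, whose sum is $x$. Call $f:V\to\mathbb Z$ *Lipschitz* if $|f(a)-f(b)|\le1$ whenever $a\sim b$.

Total unimodularity of the incidence matrix and linear programming duality give two standard facts. A point $x\in L_G$ lies in $k\mathcal P_G$ exactly when $\|x\|\le k$. Also, $\|x\|=\max_f\langle x,f\rangle$ over Lipschitz $f$. By the first fact,
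$$W_G(t):=\sum_{x\in L_G}t^{\|x\|}=\frac{h_G(t)}{(1-t)^{n-1}}.$$

Fix an edge $uv$. For $\xi\in\mathbb Z^{V\setminus\{u,v\}}$ and $i\in\{-1,0,1\}$, put
$$M_i(\xi)=\max\{\langle\xi,f\rangle: f\text{ Lipschitz},\ f(u)=0,\ f(v)=i\},\qquad \ell=2M_0-M_1-M_{-1}.$$

**Lemma 1.** *We have $\ell\ge0$, $W_{G/uv}=\sum_\xi t^{M_0(\xi)}$, and*
$$W_G-\frac{1+t}{1-t}\,W_{G/uv}=\sum_\xi\ell(\xi)\,t^{M_0(\xi)}.$$

*Proof.* Let $f$ and $g$ attain $M_1$ and $M_{-1}$. The functions $\lfloor (f+g)/2\rfloor$ and $\lceil (f+g)/2\rceil$ are Lipschitz, vanish at $u$ and $v$, and sum to $f+g$. Hence $\ell\ge0$.

The vectors $\xi$ parametrise $L_{G/uv}$, and $M_0$ is the norm on that lattice.

The points of $L_G$ restricting to $\xi$ are parametrised by $j=x_v\in\mathbb Z$, and have norm $\max(M_0,\,M_1+j,\,M_{-1}-j)$. This equals $M_0$ for $\ell+1$ consecutive values of $j$ and then grows by one per step on each side. These points therefore contribute $t^{M_0}\big(\ell+\frac{1+t}{1-t}\big)$. ∎

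**Proof of Theorem A.** Let $e=uv$. A Lipschitz function on $G$ is a pair of Lipschitz functions on $G_1$ and $G_2$ that agree at $u$ and $v$. So each $M_i$, and hence $\ell$, is the sum of the corresponding functions for $G_1$ and $G_2$. Lemma 1 gives $h_{G/e}=h_{G_1/e}h_{G_2/e}$ and
$$h_G-(1+t)h_{G/e}=D_1h_{G_2/e}+h_{G_1/e}D_2. \tag{1}$$
Multiplying by $1+t$ and rearranging gives the formula.

It remains to show that, in any connected graph, $\ell\equiv0$ exactly when $uv$ lies on no odd cycle.

Suppose there is no such cycle, and let $f$ attain $M_0(\xi)$. Let $U$ be the set of vertices reachable from $v$ along edges on which $f$ is not constant. Such a path ending at $u$ would have even length, so $u\notin U$. The functions $f\pm\mathbf 1_U$ are Lipschitz. Thus $M_1+M_{-1}\ge2M_0$, and $\ell(\xi)=0$.

Conversely, let $u=x_0,\dots,x_{2k}=v$ be a path. Put $\xi_{x_i}=(-1)^{i+1}$ for $0<i<2k$, and $\xi=0$ elsewhere. The indicator function of the odd-indexed vertices shows that $M_0\ge k$. If $f(u)=0$, then
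$$\langle\xi,f\rangle=\sum_{i=1}^k\big(f(x_{2i-1})-f(x_{2i-2})\big)=f(v)+\sum_{i=1}^k\big(f(x_{2i-1})-f(x_{2i})\big).$$
So $M_1\le k$ and $M_{-1}\le k-1$, which gives $\ell(\xi)\ge1$. ∎

The *Kelmans transform* $G'$ of $G$ at $uv$ [K] replaces $u,v$ by two adjacent vertices $p,q$. The other neighbours of $p$ are $C\cup R_u\cup R_v$, and the other neighbours of $q$ are $C$.

A *crossing path* is an even path in $G-u-v$ from $R_u$ to $R_v$ whose vertices at even distance from its start avoid $C$. A shortest crossing path, extended by $u$ and $v$, is a detour. So an edge without a detour has no crossing path.

**Proposition 2.** *If $uv$ has no detour, then $h_{G'}=h_G$.*

*Proof.* Since $G'/pq=G/uv$, by Lemma 1 it suffices to show that $M_1+M_{-1}$ is the same function for both graphs.

For $G$, the quantity $M_1+M_{-1}+\sum_w\xi_w$ is the maximum of $\langle\xi,f+g\rangle$, where $f$ and $g$ are Lipschitz with values $(0,1)$ and $(1,0)$ at $(u,v)$. Define $f',g'$ likewise for $G'$ and $(p,q)$. The restrictions to $G-u-v$ are exactly the Lipschitz functions with these ranges:

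| | on $C$ | on $R_u$ | on $R_v$ |
|---|---|---|---|
| $f$ | $[0,1]$ | $[-1,1]$ | $[0,2]$ |
| $g$ | $[0,1]$ | $[0,2]$ | $[-1,1]$ |
| $f'$ | $[0,1]$ | $[-1,1]$ | $[-1,1]$ |
| $g'$ | $[0,1]$ | $[0,2]$ | $[0,2]$ |

We show that the possible sums $f+g$ and $f'+g'$ coincide. Given $f,g$, take $f'=\min(f,g)$ and $g'=\max(f,g)$.

Conversely, let $F=f'+g'$. Consider the graph on the vertices where $F$ is odd, formed by the edges along which $F$ changes by 2. Let $U$ be the union of its components that contain a vertex of $R_v$ with $F\in\{-1,3\}$.

The set $U$ contains no vertex of $R_u$ with $F\in\{-1,3\}$. Otherwise a connecting path would have values alternating between 3 and 1 modulo 4. Since $F(C)\subseteq[0,2]$, it would be a crossing path.

Put $f=\lceil F/2\rceil$ on $U$, $f=\lfloor F/2\rfloor$ elsewhere, and $g=F-f$. Adjacent odd values that differ by 2 are rounded in the same direction, so $f$ and $g$ are Lipschitz. Where $F\in[0,2]$, both take values in $\{0,1\}$. At the remaining vertices of $R_u\cup R_v$, the choice of $U$ gives the required ranges. ∎

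## 3. Cones

Let $K$ be the cone over a graph $H$ with $d$ vertices. For $T\subseteq V(H)$, let $\mu_k(T)$ count the vertex sets of $k$-edge matchings between $T$ and its complement. Ohsugi and Tsuchiya ([OT1, Thm. 5.3] together with [OT2, Prop. 3.4]) proved that
$$\gamma_K(x)=2^{-d}\sum_{T\subseteq V(H)}\sum_k\mu_k(T)(4x)^k .$$
Call an ordered pair $(A,B)$ of disjoint $k$-sets *matchable* if $H$ has a perfect matching between $A$ and $B$. Each such pair is counted for $2^{d-2k}$ sets $T$. Hence
$$\gamma_K(x)=\sum_{(A,B)\text{ matchable}}x^{|A|}. \tag{2}$$

Write $c_k(\Gamma)$ for the number of $k$-element faces of a complex $\Gamma$. We use the Frankl–Füredi–Kalai theorem [FFK], as stated in [Fr, §3]. The face vectors of $r$-colourable complexes are characterised by inequalities $c_{k+1}\le\varphi_{k,r}(c_k)$, $k\ge1$, for certain nondecreasing functions $\varphi_{k,r}$. Each such vector is realised by a *compressed* $r$-colourable complex. Its $k$-element faces form an initial segment of an ordering that depends only on $k$ and $r$.

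The next lemma is Frohmader's theorem [Fr] without the flag hypothesis. The proof adapts his.

**Lemma 3.** *If the graph of $\Gamma$ has no clique of size $r+1$, then some $r$-colourable complex has the same face vector as $\Gamma$.*

*Proof.* We use induction on $r$, the case $r\le1$ being trivial. Fix $k\ge1$ with $c_{k+1}(\Gamma)>0$. It suffices to find an $r$-colourable complex with the same $c_{k+1}$ and no larger $c_k$.

Let $v_0$ be a vertex in the most $(k+1)$-element faces, and let $v_1,\dots,v_s$ be its non-neighbours. Let $\Sigma$ be the subcomplex induced on the neighbours of $v_0$. Let $\Lambda_i$ be the link of $v_i$ in $\Gamma-\{v_0,\dots,v_{i-1}\}$. Then
$$c_j(\Gamma)=c_j(\Sigma)+\sum_{i=0}^s c_{j-1}(\Lambda_i),\qquad c_k(\Lambda_i)\le c_k(\Lambda_0)\le c_k(\Sigma).$$

The graphs of $\Sigma$ and the $\Lambda_i$ have no $r$-clique. By induction, we may replace them by compressed $(r-1)$-colourable complexes $\Sigma'$ and $\Lambda_i'$ with the same face vectors. The $k$-element faces of $\Lambda_i'$ then generate a subcomplex of $\Sigma'$. For each $i$ for which there is such a face, attach a cone over this subcomplex, with a new apex of colour $r$. The resulting complex is as required. ∎

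**Proof of Theorem C(3).** Weight the arcs of $H$ by distinct powers of 2. For each matchable pair $(A,B)$, select the lightest matching directed from $A$ to $B$.

A subset of a selected matching is selected, since otherwise it could be exchanged for a lighter one. So the selected matchings form a simplicial complex, whose $f$-polynomial is $\gamma_K$ by (2).

Let $\nu$ be the matching number of $H$. The complex has dimension $\nu-1$. Every clique of its graph is a matching, so it has size at most $\nu$. Apply Lemma 3 with $r=\nu$. ∎

**Corollary 4.** *If $G$ is built from cycles and cones by gluing along vertices and edges, then $\gamma_G$ has nonnegative coefficients. This includes all connected outerplanar graphs.*

*Proof.* Put $\delta_f(G)=\gamma_G-\gamma_{G/f}$. Call $G$ *monotone* if $\delta_f(J)\ge0$ coefficientwise for every contraction $J$ of $G$, including $G$ itself, and every edge $f$ of $J$. Contracting down to a point shows that then $\gamma_J\ge0$.

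Cycles are monotone, since $\gamma_{C_n}=\sum_{i\le(n-1)/2}\binom{2i}{i}x^i$ [OT1, Prop. 5.7]. Cones are monotone by (2), since the matchable pairs of $H-w$ and of $H/f$ inject into those of $H$.

Gluing at a vertex multiplies $\gamma$-polynomials, so it preserves monotonicity. For gluing along $e$, equation (1) gives $\delta_e(G)\ge0$. For an edge $f\ne e$ of $G_1$, it gives
$$\delta_f(G)=\delta_f(G_1)\gamma_{G_2/e}+\delta_f(G_1/e)\,\delta_e(G_2)\ge0,$$
and edges of $G_2$ are symmetric. Finally, every contraction of $G$ is a gluing of contractions of $G_1$ and $G_2$, so the same argument applies to it. ∎

## 4. Detours

The next two lemmas use only (F1). For a 6-cycle, (F1) says that one of its three opposite pairs is an edge.

**Lemma 5 (fan lemma).** *If $x_0\dots x_{2k}$ is taut and an outside vertex $y$ is adjacent to both ends, then $y$ is adjacent to every $x_{2i}$.*

*Proof.* Otherwise two successive even-indexed neighbours of $y$ are at distance at least 4 on the path. Together with $y$ they give an even cycle with no odd chord. ∎

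For a path $x_0\dots x_{2k}$, write $e_a=x_{2a}$ and $o_a=x_{2a-1}$. Call $e_1,\dots,e_{k-1}$ the *interior even vertices*. The *inner edges* of $F_k$ are the edges at $o_2,\dots,o_{k-1}$.

**Lemma 6.** *A vertex $z$ adjacent to both ends of an inner edge of an induced $F_k$ is complete to it.*

*Proof.* The vertex $z$ lies outside $F_k$. Let the edge be $o_ae_j$, and write $\{j,j'\}=\{a-1,a\}$. The cycle $z,o_a,e_{j'},e_0,e_k,e_j$ forces $z\sim e_0$. Similarly $z\sim e_k$, so $z$ is adjacent to all even vertices.

The fan lemma for the taut path $o_a,e_{a-1},\dots,o_1,e_0,e_a$ gives $z\sim o_1,\dots,o_a$. Symmetrically, $z\sim o_a,\dots,o_k$. ∎

For the rest of this section, let $G\in\mathcal F$ and let $P=x_0\dots x_{2k}$ be a detour of $uv$. Then $o_1\in R_u$, $o_k\in R_v$, and no $o_a$ lies in $C$. A *hub* of $P$ is a vertex adjacent to $u$, $v$, $o_1$ and $o_k$.

**Lemma 7.**

1. *Every vertex of $C\setminus P$ is adjacent to every $e_a$.*
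2. *Let $e_a\sim e_b$ with $a<b$. If $e_b\sim u$, then $e_b\sim e_c$ for all $c\le a$. If $e_a\sim v$, then $e_a\sim e_c$ for all $c\ge b$.*
3. *A hub is adjacent to all other vertices of $P\cup C$. It lies outside $P$ if $k\ge3$.*
4. *Suppose $e_1\not\sim v$ and $e_{k-1}\not\sim u$. Then $P$ has a hub, unless $C=\emptyset$ and $o_1\sim o_k$.*

*Proof.* Parts 1 and 2 are instances of the fan lemma.

(3) Let $z$ be a hub. For $y\in C\setminus\{z\}$, the cycle $y,u,o_1,z,o_k,v$ forces $y\sim z$. If $z\in P$, then $k=2$ and $z=e_1$. Otherwise apply the fan lemma to $P$ and to $x_1\dots x_{2k-1}$.

(4) First suppose $o_1\not\sim o_k$. If $P$ has a chord other than $uv$, choose such a chord $x_ix_j$ with $j-i$ maximal. The even cycle $x_0\dots x_ix_j\dots x_{2k}$ has no odd chord, by tautness and maximality. So it has length 4, and the chord is one of the excluded edges $e_1v$, $ue_{k-1}$, $o_1o_k$. Hence $P$ induces an odd hole, and (F2) gives a hub.

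Now suppose $o_1\sim o_k$ and $y\in C$. By part 2, no interior even vertex is adjacent to $u$ or $v$. So $y\notin P$, and the paths $u,v,x_{2k-1},\dots,x_1$ and $v,u,x_1,\dots,x_{2k-1}$ are taut. If $y\sim o_a$ for some $a$, the fan lemma on their initial segments shows that $y$ is a hub. Assume therefore that $y$ is adjacent to no $o_a$.

If $k=2$, then $P\cup\{y\}$ induces a prism, and its complete vertex is a hub. If $k\ge3$, then $y,e_1,o_1,o_k,v$ is an odd hole. Let $z$ be complete to it. The cycle $z,o_k,o_1,u,y,v$ forces $z\sim u$, so $z$ is a hub. ∎

**Lemma 8.** *If $P$ has no hub, then after possibly reversing $P$, one of the following holds:*

* *(a) $C=\emptyset$ and $o_1\sim o_k$;*
* *(b) $e_1\in R_v$ and $C\subseteq N[e_1]$;*
* *(c) some $e_a\in C$ satisfies $C\subseteq N[e_a]$.*

*Proof.* If $C\cap P=\emptyset$, parts 1 and 4 of Lemma 7 give (a) or (b). So assume that $C\cap P\ne\emptyset$, and that (b) and (c) fail for both orientations of $P$.

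By Lemma 7(2), $C\cap P=\{e_\alpha,\dots,e_\beta\}$ for some $\alpha\le\beta$. An interior even vertex $e_a$ is adjacent to $u$ exactly when $a\ge\alpha$, and to $v$ exactly when $a\le\beta$. We have:

(†) No interior even vertex $e_a$ satisfies $C\cap P\subseteq N[e_a]$.

Indeed, $\alpha\le a\le\beta$ would give (c). The case $a<\alpha$ would give (b) by Lemma 7(1,2), and the case $a>\beta$ is symmetric.

*Step 1: $e_{a-1}\not\sim e_a$ for $2\le a\le k-1$.* Suppose they are adjacent. If $a\ge\alpha$, then Lemma 7(2) and (†) give $e_b\in C$ with $b>a$ and $e_b\not\sim e_a$. If $a-1\le\beta$, they give $e_c\in C$ with $c<a-1$ and $e_c\not\sim e_{a-1}$.

At least one of these two hypotheses holds, and the conclusion of each implies the other hypothesis. So both $e_b$ and $e_c$ exist. Then the cycle $o_a,e_{a-1},e_b,u,e_c,e_a$ violates (F1).

*Step 2: no $z\in C\setminus P$ is adjacent to any of $o_2,\dots,o_{k-1}$.* Suppose some $z$ is. Since $z$ is not a hub, we may assume $z\not\sim o_k$. Take $a$ maximal with $z\sim o_a$, so $2\le a\le k-1$.

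Let $c\le\min(a-1,\beta)$. Since $e_c\sim v$, there is a least $b\ge a$ with $e_c\sim e_b$. The path $o_a,e_a,\dots,e_b,e_c$ is taut, and $z$ is adjacent to both its ends. Hence $z\sim o_b$, so $b=a$.

Thus $e_a\sim e_c$ for all such $c$. If $\beta\ge a-1$ this contradicts Step 1, and otherwise it contradicts (†).

*Step 3: $\alpha=1$ and $\beta=k-1$.* Suppose $\alpha\ge2$. Then $e_{\alpha-1}\not\sim u$. Also $e_1\not\sim e_\alpha$, by Lemma 7(2) and (†). The edge $ue_\alpha$ has the common neighbour $v$, so by Lemma 7(4) its detour $x_0\dots x_{2\alpha}$ has a hub $z$.

By Lemma 7(3), $z\sim v$ and $z\sim o_2$. So $z\in C$, and $z\notin P$ because $z\sim o_1$ and $e_1\notin C$. This contradicts Step 2. The argument for $\beta$ is symmetric. It now follows from (†) that $k\ge3$.

*Step 4: the interior even vertices are pairwise non-adjacent.* Otherwise choose adjacent $e_a,e_b$ among them with $b-a>0$ minimal. By Step 1, $b-a\ge2$. By Lemma 7(4), the detour $x_{2a}\dots x_{2b}$ has a hub $z$.

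By Lemma 7(3), $z$ is adjacent to $u$ and $v$, so $z\in C$. If $z\in P$, then $z=e_{a+1}$, which is not adjacent to $e_a$. So $z\notin P$, and $z\sim o_{a+1}$ contradicts Step 2.

*Step 5: the $o_a$ are pairwise non-adjacent.* Suppose $o_a\sim o_b$ with $a<b$. Since $k\ge3$, there are distinct interior even vertices $e\sim o_a$ and $e'\sim o_b$. The cycle $o_a,o_b,e',v,u,e$ violates (F1).

So $P$ induces $F_k$. Its complete vertex is a hub, a contradiction. ∎

**Corollary 9.** *If $k\ge3$, $e_1,e_2\in C$ and $e_1\not\sim e_{k-1}$, then $P$ has a hub.*

*Proof.* By Lemma 7(2), $e_1$ is adjacent to no interior even vertex. This excludes (a), (b) and (c) in both orientations. ∎

## 5. Proof of Theorem C(1)

Let $\Delta$ be a flag lattice triangulation of $\partial\mathcal P_G$. Its vertices are the arcs. By unimodularity, each $x\in L_G$ is uniquely a nonnegative integer combination of arcs supported on a face of $\Delta$. This combination uses $\|x\|$ arcs.

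Call two arcs *compatible* if they span an edge of $\Delta$. Considering points of norm 2 gives two facts.

* Vertex-disjoint arcs $a\to b$ and $c\to d$ are compatible unless $a\sim d$ and $c\sim b$. In that case exactly one of the pairs $\{a\to b,\ c\to d\}$ and $\{a\to d,\ c\to b\}$ is compatible.
* If $a$ and $c$ are at distance 2, there is a unique common neighbour $m=m(a,c)$ for which $a\to m$ and $m\to c$ are compatible.

**Condition (F1).** Suppose an even cycle of length at least 6 has no odd chord. Direct both its perfect matchings from the even to the odd vertices. Each is pairwise compatible, hence a face. They have the same sum, which contradicts uniqueness.

For (F2) we use the following lemma.

**Lemma 10.** *Let $x_0\dots x_{2l+1}$, with $l\ge1$, be a taut path whose ends are at distance 2. Suppose $m=m(x_0,x_{2l+1})$ is not on it. Then either $m\sim x_{2l-1}$, or else $m\sim x_2$ and the arcs $x_0\to m$ and $x_2\to x_1$ are incompatible.*

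*Proof.* Consider the $l+2$ arcs $x_0\to m$, $m\to x_{2l+1}$, and $x_{2i}\to x_{2i-1}$ for $1\le i\le l$. They have the same sum as the $l+1$ arcs $x_{2i}\to x_{2i+1}$, so they do not form a face. By flagness, two of them are incompatible. By tautness, the only candidates are $\{x_0\to m,\ x_2\to x_1\}$ and $\{m\to x_{2l+1},\ x_{2l}\to x_{2l-1}\}$. ∎

**Odd holes.** Let $X$ be a hole of length $2k+1$ with no complete vertex. Label its vertices $c_i$, $i\in\mathbb Z/(2k+1)$, so that $c_i$ and $c_{i+1}$ are at distance 2 on $X$. Lemma 10, applied to the odd path between them in $X$, shows that $m(c_i,c_{i+1})\notin X$.

By the fan lemma, an outside vertex adjacent to $c_i$ and $c_{i+j}$, with $1\le j\le k$, is adjacent to $c_i,c_{i+1},\dots,c_{i+j}$. Since no outside vertex is complete, the neighbourhood of each one on $X$ is a cyclic interval in this labelling, with at most $k+1$ elements.

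View these intervals as closed subsets of a circle of length $2k+1$. They cover the circle, and each is shorter than half of it. Take a minimal subcover $I_1,\dots,I_s$, ordered cyclically by initial points, with corresponding vertices $y_1,\dots,y_s$. Then $s\ge3$, and no point lies in three of the intervals. The initial point $d_i$ of $I_{i+1}$ lies in $I_i$. So $y_1,d_1,\dots,y_s,d_s$ is a cycle with no odd chord, contradicting (F1).

**Prisms.** For $\{i,j,k\}=\{1,2,3\}$, the paths $i,j,j',k',i'$ and $i',j',j,k,i$ are taut. By the fan lemma, an outside vertex adjacent to both $i$ and $i'$ is complete.

Apply Lemma 10 to $m=m(1,2')$ and the paths $1,3,2,2'$ and $1,1',3',2'$. The first path excludes $m=1'$ and the second excludes $m=2$, so $m$ lies outside the prism. It is then adjacent to one of $2,3$ and to one of $1',3'$. Since also $m\sim1$ and $m\sim2'$, it is adjacent to some pair $i,i'$.

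**The graphs $F_k$.** Suppose an induced $F_k$ has no complete vertex, and put $b=o_2$. By Lemma 6, no neighbour of $b$ is adjacent to $e_1$ or $e_2$. By the fan lemma, no outside neighbour of $b$ is adjacent to both $e_0$ and $e_k$.

Let $m=m(b,o_1)$. Lemma 10 for the path $b,e_2,e_0,o_1$ shows that $m\sim e_0$, and that $b\to m$ and $e_0\to e_2$ are incompatible. If $m$ were outside, the cycle $m,o_1,e_0,e_k,e_2,b$ would force $m\sim e_k$. So $m=e_1$. It follows that $b\to e_2$ and $e_0\to e_1$ are compatible.

Let $m'=m(b,e_k)$. Lemma 10 for the path $o_2,e_2,\dots,o_k,e_k$ excludes $m'=e_1$, since $e_1$ is adjacent to neither $o_3$ nor $e_{k-1}$. Lemma 10 for the path $b,e_1,e_0,e_k$ now shows that $m'\sim e_0$, and that $b\to m'$ and $e_0\to e_1$ are incompatible. As $m'$ is adjacent to $e_0$ and $e_k$, it is not outside, so $m'=e_2$. This contradicts the previous paragraph. ∎

## 6. Proof of Theorem C(2)

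Call an edge $uv$ *essential* if no closed neighbourhood contains $N[u]\cup N[v]$. In that case $R_u$ and $R_v$ are nonempty. A connected graph that is not a cone has an essential edge: take $u$ of maximum degree and a neighbour $v$ with $N[v]\not\subseteq N[u]$.

Call an essential edge *extremal* if $|S(uv)|$ is maximal among essential edges. This choice is modelled on the maximum spanning tree description of hypertrees, which underlie the theory of dually chordal graphs [BDCV].

**Lemma 11.** *Let $uv$ be extremal. If $z\in C$ has a neighbour in $R_v$ and $S(uv)\subseteq N[z]$, then $uz$ is extremal and $S(uz)=S(uv)$.*

*Proof.* Since $S(uz)\supseteq S(uv)$, it suffices to show that $uz$ is essential. Suppose $N[z']\supseteq N[u]\cup N[z]$. Then $z'\ne v$, and $z'v$ is an essential edge. The set $S(z'v)$ contains $S(uv)$ and a vertex of $R_v$, which contradicts extremality. ∎

**Proposition 12.** *In a graph of $\mathcal F$, no extremal edge has a detour.*

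*Proof.* Suppose otherwise, and choose an extremal edge $uv$ and a detour $P=x_0\dots x_{2k}$ with $k$ minimal.

A hub $z$ would satisfy the hypotheses of Lemma 11, by Lemma 7(3), and yet $o_1\in S(uz)\setminus S(uv)$. So there is no hub, and no closed neighbourhood contains $\{u,v,o_1,o_k\}$. We go through the cases of Lemma 8.

In case (a) consider the edge $o_1o_k$, and in case (b) the edge $e_1v$. The closed neighbourhoods of its ends cover $u,v,o_1,o_k$, so this edge is essential. Its set $S$ contains $C$ and its two ends, which are not in $C$. So it is extremal. If $k=2$, its set $S$ also contains the vertex of $P$ between its ends, and is too large. If $k\ge3$, it has a shorter detour. Both are contradictions.

In case (c), both $S(ue_a)$ and $S(e_av)$ contain $S(uv)$. For each of these two edges, either the containment is strict or a proper subpath of $P$ is a detour. So neither edge is essential. Choose $z_1,z_2$ with
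$$N[z_1]\supseteq N[u]\cup N[e_a],\qquad N[z_2]\supseteq N[v]\cup N[e_a].$$
Then $z_1\ne z_2$ and $z_2\in N[e_a]\subseteq N[z_1]$, so $z_1z_2$ is an essential edge. But $S(z_1z_2)\supseteq N[e_a]\supsetneq S(uv)$, a contradiction. ∎

**Proposition 13.** *If $G\in\mathcal F$ and $uv$ is extremal, then the Kelmans transform $G'$ at $uv$ lies in $\mathcal F$.*

*Proof.* The graph $G'$ is connected, and its construction is symmetric in $u$ and $v$. By Proposition 12 there is no crossing path. In particular:

**(N)** No vertex of $G$, and no vertex of $G'$ other than $p$, has neighbours in both $R_u$ and $R_v$.

**Part I: condition (F1).** Let $X$ be an even cycle of $G'$, of length at least 6, with no odd chord. It must meet $\{p,q\}$.

If $X$ contains $q$ but not $p$, apply the fan lemma in $G$ to the path $X-q$ and each of $u,v$. This gives an odd chord at $q$.

If $X$ contains $p$ but not $q$, then either $X-p$ is a crossing path, or one of $u,v$ is adjacent to both its ends. In the second case the fan lemma gives an odd chord at $p$.

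So $X$ contains both. They are consecutive on $X$, since otherwise $pq$ is an even chord and a neighbour of $q$ on $X$ gives an odd chord at $p$. Write
$$X=q,w_0,w_1,\dots,w_{2l+1},p\qquad(l\ge1).$$
Then $w_0\in C$ and $w_2,w_4,\dots,w_{2l}\notin C$. The vertices $w_1,w_3,\dots,w_{2l-1}$ are adjacent to neither $u$ nor $v$.

We may assume $w_{2l+1}\sim v$. Then $Q=v,w_{2l+1},\dots,w_0$ is a detour of $vw_0$ in $G$. The fan lemma applied to $u$ gives $w_2,w_4,\dots,w_{2l}\in R_u$. If $w_{2l+1}$ were also adjacent to $u$, the same argument would put these vertices in $R_v$. So $w_{2l+1}\in R_v$.

By Proposition 12, $vw_0$ is not extremal. So Lemma 11, with $u$ and $v$ exchanged, shows that either $w_0$ has no neighbour in $R_u$, or there is $y\in C\setminus N[w_0]$.

Suppose first that $w_{2l}\not\sim w_0$. Since $w_2\not\sim v$ and $u$ is a common neighbour of $v$ and $w_0$, Lemma 7(4) gives a hub of $Q$. It is adjacent to $w_{2l}$ and $w_{2l+1}$, which contradicts (N).

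So $w_{2l}\sim w_0$, and hence there is $y\in C\setminus N[w_0]$. This $y$ is adjacent to no $w_{2j}$. Indeed, for the least such $j$, the cycle $y,w_{2j},\dots,w_0,v,u$ would violate (F1). Therefore
$$u,\ y,\ v,\ w_{2l+1},\ w_{2l},\ \dots,\ w_0$$
is a detour of $uw_0$. Its vertices $e_1,e_2,e_{k-1}$ are $v,w_{2l},w_2$, so Corollary 9 gives a hub. This hub is adjacent to $w_{2l}$ and $w_{2l+1}$, which again contradicts (N).

So $G'$ satisfies (F1), and Lemmas 5 and 6 apply to it.

**Part II: condition (F2).** Let $X$ be an induced obstruction of $G'$ with no complete vertex. It meets $\{p,q\}$. Otherwise its complete vertex in $G$ would serve in $G'$, replaced by $p$ if it is $u$ or $v$.

Suppose $X\cap R_v=\emptyset$. Replacing $p$ by $u$ and $q$ by $v$ turns $X$ into an induced obstruction of $G$, which has a complete vertex $z$. The corresponding vertex of $G'$ is complete to $X$, unless $q\in X$, $p\notin X$ and $z\in R_v$.

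In that remaining case, (N) gives $X\cap R_u=\emptyset$. The symmetric argument then gives $z'\in R_u$ adjacent to all of $X-q$. Now $z$ and $z'$ have a common neighbour, which contradicts (N).

By symmetry, $X$ therefore contains vertices $a\in R_u$ and $b\in R_v$. Both are adjacent to $p$ and not to $q$. Since $N[q]\subseteq N[p]$, a hole or a prism cannot contain both $p$ and $q$.

*Case 1: $X$ is an odd hole.* If $p\in X$, then $a$ and $b$ are its two neighbours on $X$. Replacing $p$ by the edge $uv$ gives a chordless even cycle of length at least 6 in $G$, contradicting (F1).

If $q\in X$, write $X-q=w_0\dots w_{2l+1}$. Only its ends lie in $C$. By the fan lemma, if $u$ or $v$ has an interior neighbour of even index, then it is adjacent to $w_2$. If it has one of odd index, then it is adjacent to $w_{2l-1}$. Both $u$ and $v$ have interior neighbours. So we may assume that those of $u$ have even index and those of $v$ have odd index. In particular $w_{2l-1}\in R_v$.

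If $u\sim w_{2l}$ and $v\sim w_1$, the fan lemma makes $p$ complete to $X$. So by symmetry we may assume that the last interior neighbour $w_{2i}$ of $u$ has $i<l$. Then $u,w_{2i},\dots,w_{2l+1}$ is an odd hole of $G$. Its complete vertex is adjacent to $w_{2i}$ and $w_{2l-1}$, which contradicts (N).

*Case 2: $X$ is a prism.* If $q=1$, then $\{a,b\}=\{2',3'\}$. These share the neighbour $1'$, which contradicts (N).

If $p=1$, then (N) forces $\{a,b\}=\{2,3\}$ and $1'\in C$. Say $a=2$. Then $u,2,3,3',1'$ is an odd hole of $G$, and its complete vertex contradicts (N).

*Case 3: $X=F_k$.* By Lemma 6, no inner edge lies in a triangle of $G'$. If $q\in X$, then every edge at $q$ lies in a triangle, so $q\in\{e_0,o_1,o_k,e_k\}$. If also $p\in X$, then $N[q]\subseteq N[p]$ forces $q\in\{o_1,o_k\}$.

Suppose first that $p\notin X$. By symmetry, $q\in\{e_0,o_1\}$. Then $p$ is adjacent to $o_1$ and $e_1$, and hence not to $o_2$. By the fan lemma, $p$ is adjacent to no $o_i$ with $i\ge2$. So $a$ and $b$ are even vertices outside $N[q]$. They share the neighbour $e_0$, which contradicts (N).

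So $p\in X$, and $a,b$ are neighbours of $p$ with no other common neighbour. This excludes $p=o_i$. Up to reversing the path, two possibilities remain.

*(i) $p=e_j$ with $1\le j\le k-2$.* The neighbours of $p$ in $X$ are $e_0,e_k,o_j,o_{j+1}$. The vertex $e_k$ shares a neighbour other than $p$ with each of the other three. So (N) forces $e_k\in C$.

We may assume $o_{j+1}\sim u$. The path $u,o_{j+1},e_{j+1},\dots,e_k$ is taut in $G$, and $v$ is adjacent to both its ends. Hence $v\sim e_{j+1}$, so $p\sim e_{j+1}$. This is false in $F_k$.

*(ii) $p=e_0$.* The interior even vertices share the neighbour $e_k$. The vertices $o_1$ and $e_k$ share the neighbour $e_1$. By (N) and the symmetry between $u$ and $v$, we may assume that $a$ is an interior even vertex and $b\in\{o_1,e_k\}$.

Then neither $o_1$ nor $e_k$ lies in $R_u$, so $v\sim e_k$. Since $v\not\sim a$, the fan lemma gives $v\not\sim e_1$. Thus $e_1\notin C$, so $q\notin X$ and $v\sim o_1$.

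Suppose $v$ is adjacent to an interior even vertex, and let $e_i$ be the first one. Then $v,o_1,e_1,\dots,e_i$ is an odd hole of $G$. Its complete vertex is not $u$, because $u\not\sim o_2$. So the inner edge $e_1o_2$ lies in a triangle of $G'$, a contradiction.

Hence all interior even vertices lie in $R_u$. Since $e_k$ and $e_{k-1}$ share the neighbour $o_k$, (N) gives $e_k\in C$. Now $q$ is adjacent to $e_0$ and $e_k$ but not to $e_1$. This contradicts the fan lemma in $G'$. ∎

**Proof of Theorem C(2).** Suppose $G\in\mathcal F$ is not a cone, and apply the Kelmans transform at an extremal edge. By Propositions 2 and 12, $h_G$ is unchanged. By Proposition 13, the new graph lies in $\mathcal F$. The number of vertices is unchanged, while the sum of the squared degrees increases by $2|R_u||R_v|>0$. So the process terminates, and it can only terminate at a cone. ∎

Theorem B follows by combining the three parts of Theorem C.
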